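\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\textnormal{Rm}}
\newcommand{\Ric}{\textnormal{Ric}}
\newcommand{\Area}{\textnormal{Area}}
\newcommand{\cigar}{\textnormal{Cigar}}
\newcommand{\sy}{\mathbb{Z}_2\times O(2)}
\newcommand{\syn}{\mathbb{Z}_2\times O(n-1)}
\newcommand{\LL}{\mathcal{L}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short construction of flying wings]{A short construction of steady gradient solitons and 3d flying wings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lai's theorem that in every dimension $n\ge3$ there is a family of $\mathbb{Z}_2\times O(n-1)$-symmetric steady gradient Ricci solitons with positive curvature operator and prescribed Ricci curvature at the tip, and that for $n=3$ they are flying wings.

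The solitons are obtained from the Ricci flows of explicit convex graphs by the maximum principle, with no existence theory for expanding solitons. In dimension 3, one barrier function replaces the dimension reduction analysis.
\end{abstract}

\maketitle

\section{Introduction}

A steady gradient soliton is a complete Riemannian manifold $(M,g)$ carrying a smooth function $f$ with
\begin{equation}
\Ric=\nabla^2f.
\end{equation}
Under the Ricci flow such a metric moves only by diffeomorphisms. We write $(M,g,f,p)$ when $p$ is a critical point of $f$.

The classical positively curved examples, the cigar \cite{cigar} and the Bryant soliton \cite{bryant}, are rotationally symmetric. In dimension 3, the asymptotic cone of the Bryant soliton is a ray and that of $\R\times\cigar$ is a half-plane. Hamilton conjectured that between them lie the \emph{flying wings}: $\sy$-symmetric steady gradient solitons whose asymptotic cone is a planar sector with angle in $(0,\pi)$. Lai proved this in \cite{Lai}. The four statements below are hers, and the purpose of this paper is to prove them more simply. The first is the existence theorem.

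\begin{theorem}\label{t: existence}
For every $n\ge3$ and $\alpha\in(0,1)$ there is a $\syn$-symmetric steady gradient soliton $(M^n,g,f,p)$ with positive curvature operator whose Ricci eigenvalues at $p$ satisfy $\lambda_1=\alpha\lambda_2=\dots=\alpha\lambda_n$.
\end{theorem}

Lai obtains these solitons as limits of expanding solitons. She relies on Deruelle's existence, uniqueness and deformation theory for asymptotically conical expanders \cite{De}, which was established by a continuity method and the Nash--Moser theorem. The generalizations in \cite{LP,CLL} also pass through expanders, and Deruelle's existence theorem has recently been reproved from a weak stability theory for the Ricci flow \cite{CLaL}.

We keep Lai's plan of collapsing a family of cones and fixing $\alpha$ by the intermediate value theorem, but we never construct an expander. Instead we run the Ricci flow from an explicit smooth convex graph, and show that a solution $u$ of $(\partial_t-\Delta)u=-\frac n2$ satisfies
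\begin{align}
t\,\Ric+\tfrac12g&\le\nabla^2u\le(t+\tau)\,\Ric+\tfrac12g,\label{e: hessian}\\
t^2R&\le u-|\nabla u|^2\le(t+\tau)^2R\label{e: gradient}
\end{align}
for a constant $\tau$. These two inequalities give long-time existence, the curvature bounds, and the soliton equation in the limit.

The function $u$ and the expressions $\nabla^2u-t\,\Ric-\frac12g$ and $|\nabla u|^2-u+t^2R$ come from the work of Deruelle--Schulze--Simon \cite{DSS}. Following them, Chan--Lee--Peachey \cite{CLP} proved that suitable flows out of metric cones are expanders; see also the earlier work of Schulze--Simon \cite{SS}. The tensors $\Ric$ and $\Ric+\frac12g$ were used as barriers for the Lichnerowicz equation by Brendle \cite{Br14} and Chodosh \cite{Cho}. What we add is the two-sided comparison with a shift in time, and smooth initial data for which it holds.

The second theorem and its corollary identify the 3d examples.

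\begin{theorem}\label{t: ray}
If the asymptotic cone of a $\sy$-symmetric 3d steady gradient soliton $(M,g,f,p)$ is a ray, then $(M,g)$ is the Bryant soliton up to scaling.
\end{theorem}

\begin{cor}\label{c: wing}
Every $\sy$-symmetric 3d steady gradient soliton with positive curvature operator is either rotationally symmetric or a flying wing. For $n=3$, all the solitons in Theorem \ref{t: existence} are flying wings.
\end{cor}

The proof in \cite{Lai} uses Perelman's curvature estimate, a dimension reduction theorem based on the classification of compact ancient flows on surfaces, Theorem \ref{t: angle} below, and a bootstrap. The later arguments in \cite{LaiO2,LaiCones}, which prove more, also rest on Perelman's estimate and on dimension reduction. We need none of these. If the $O(2)$-orbits have bounded length, an inequality along one geodesic shows that the cone angle is positive. If not, a barrier shows that the soliton is non-collapsed. At that point we apply Brendle's uniqueness theorem \cite{Br13}, as Lai does. For small $\alpha$, and so for Hamilton's conjecture itself, even this is unnecessary (Remark \ref{r: small}).

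The formula for the angle is no longer a step towards Corollary \ref{c: wing}. We include it because it follows in a few lines from the observation that the blow-down of $f$ is linear.

\begin{theorem}\label{t: angle}
Suppose the asymptotic cone of a $\sy$-symmetric 3d steady gradient soliton $(M,g,f,p)$ is a sector with angle $\theta\in[0,\pi]$. Then along the geodesic $\Gamma$ fixed by $O(2)$ we have $\lim_{s\to\infty}R(\Gamma(s))=R(p)\sin^2\frac\theta2$.
\end{theorem}

The paper is organized as follows. Section \ref{s: existence} proves Theorem \ref{t: existence}. Section \ref{s: orbits} estimates the size of the $O(2)$-orbits in dimension 3. Section \ref{s: wings} deduces Theorem \ref{t: ray}, Corollary \ref{c: wing} and Theorem \ref{t: angle}. No result of \cite{Lai} or of its sequels is used.

\section{A family of steady gradient solitons from convex graphs}\label{s: existence}

We use a family of convex graphs with two parameters. The parameter $\epsilon$ measures how thin the graph is, and $\mu\in[0,1]$ moves it from a product with a line to a hypersurface of revolution. We check \eqref{e: hessian} and \eqref{e: gradient} at $t=0$, show that they persist, and show that $tR$ is large at the tip when $\epsilon$ is small. Then $u/t$ is almost a steady potential for $t\gg\tau$.

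\subsection{Preliminaries}

\begin{defn}\label{d: symmetry}
Let $\syn$ act on $\R^n=\R\times\R^{n-1}$ by reflecting $x_1$ and by orthogonal transformations of $(x_2,\dots,x_n)$. A Riemannian manifold is \emph{$\syn$-symmetric} if it has an isometric action of this group which is equivariantly diffeomorphic to this one.
\end{defn}

We use the following classical results.
\begin{enumerate}
\item[(F1)] A complete metric of bounded curvature starts a unique maximal complete Ricci flow whose curvature is bounded on compact time intervals \cite{Shi89,CZ}. In particular, isometries and product structures persist. The initial curvature bound controls the curvature for a definite time, and the flow continues as long as the curvature stays bounded. A curvature bound on a time interval bounds all derivatives of the curvature after the initial time, and up to the initial time if they are bounded there \cite[Chapter 14]{Chow2}.
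\item[(F2)] Such a flow preserves $\Rm\ge0$. If moreover $\Rm>0$ at one point, then $\Rm>0$ everywhere at all later times \cite{Ham86}, \cite[Chapter 12]{Chow2}.
\item[(F3)] A complete non-compact manifold with $0<\sec\le1$ has injectivity radius at least $\pi$ \cite{GM}, \cite[Appendix B]{CK}. Hence a sequence of such pointed manifolds, with uniform bounds on each derivative of the curvature, subconverges smoothly \cite{Ham95}. (This way of taking limits is also used in \cite{LaiCones}.)
\item[(F4)] Let $\Delta_Lh_{ij}=\Delta h_{ij}+2R_{ikjl}h_{kl}-R_{ik}h_{kj}-R_{jk}h_{ki}$, where $R_{ijij}$ is a sectional curvature. Along a Ricci flow, for any function $u$ \cite[Chapter 2]{CLN},
\[
(\partial_t-\Delta_L)\nabla^2u=\nabla^2(\partial_t-\Delta)u,\qquad(\partial_t-\Delta_L)\Ric=0,\qquad\Delta_Lg=0.
\]
\end{enumerate}

\subsection{Proof of Theorem \ref{t: existence}}

Let
\[
\chi(\rho)=\sqrt{\tfrac2\pi}\Big(e^{-\rho^2/2}+\rho\int_0^\rho e^{-s^2/2}\,ds\Big)
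\]
be the Gaussian smoothing of $|\rho|$. It is smooth and even, $\chi''=\sqrt{2/\pi}\,e^{-\rho^2/2}$, and for $\rho>0$ we have
\begin{equation}\label{e: chi}
\chi\ge\rho,\qquad 0<\chi'<1,\qquad \chi-\rho\chi'=\chi''\le\chi'/\rho.
\end{equation}
For $\epsilon>0$ and $\mu\in[0,1]$ put
\[
F(x)=\epsilon^{-1}\chi(\rho),\qquad\rho=(\mu^2x_1^2+x_2^2+\dots+x_n^2)^{1/2},\qquad\tau=1+\epsilon^{-2}.
\]
Let $g_0$ be the metric induced on $\R^n$ by $P(x)=(x,F(x))\in\R^{n+1}$, and let $u_0=\frac14|P|^2$. Both are $\syn$-invariant. The metric lies between $g_{\R^n}$ and $\tau g_{\R^n}$, and each of its coordinate derivatives is bounded uniformly in $\mu$. Since $D^2F\ge0$, the Gauss equation gives $\Rm\ge0$. Both inequalities are strict if $\mu>0$.

\begin{lem}\label{l: initial}
The pair $(g_0,u_0)$ satisfies \eqref{e: hessian} and \eqref{e: gradient} with $t=0$.
\end{lem}

\begin{proof}
Let $W=(1+|DF|^2)^{1/2}$. The upward unit normal is $\nu=(-DF,1)/W$ and the second fundamental form is $A=D^2F/W$. By \eqref{e: chi}, $w:=\langle P,\nu\rangle=\chi''(\rho)/(\epsilon W)>0$. As on any hypersurface,
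\[
\nabla^2u_0=\tfrac12g_0+\tfrac12wA,\qquad u_0-|\nabla u_0|^2=\tfrac14w^2.
\]
This gives the lower bounds. The Hessian of $y\mapsto\chi(|y|)$ has eigenvalues $\chi''$ and $\chi'/|y|\ge\chi''$. So for $v\in\{0\}\times\R^{n-1}$ we have $A(v,v)\ge w|v|^2_{\R^n}\ge\frac w\tau g_0(v,v)$. As $n\ge3$, at least two of the principal curvatures $\kappa_i\ge0$ are at least $w/\tau$. The Ricci eigenvalues are $\kappa_i\sum_{j\ne i}\kappa_j$, so $\tau\,\Ric\ge wA$ and $\tau^2R\ge w^2$. This gives the upper bounds.
\end{proof}

Let $g(t)$ be the maximal Ricci flow starting from $g_0$. By (F1), on compact time intervals it is uniformly equivalent to $g_{\R^n}$ and has bounded coordinate derivatives of all orders. Linear parabolic theory, applied to $u/(1+|x|^2)$, therefore gives a unique solution of
\[
(\partial_t-\Delta)u=-\tfrac n2,\qquad u(\cdot,0)=u_0,
\]
which is $O(1+|x|^2)$ together with each of its derivatives. It is $\syn$-invariant, so $\nabla u=0$ at the origin $o$. Put $m(t)=u(o,t)$. The next lemma is the heart of the construction.

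\begin{lem}\label{l: flow}
The flow exists for all $t\ge0$, and for fixed $\epsilon$ its curvature is bounded on each finite time interval uniformly in $\mu$. The inequalities \eqref{e: hessian} and \eqref{e: gradient} hold, $u$ is non-decreasing in $t$, and
\begin{equation}\label{e: m}
t^2\sup R(\cdot,t)\le m(t)\le(t+\tau)^2R(o,t).
\end{equation}
\end{lem}

\begin{proof}
For $c\in\{0,\tau\}$ let $E_c=(t+c)\,\Ric+\frac12g$. By (F4), the tensors $\nabla^2u-E_0$ and $E_\tau-\nabla^2u$ solve $\partial_th=\Delta_Lh$, and by Lemma \ref{l: initial} they are non-negative at $t=0$. If $h\ge0$ has a null vector $v$ and an orthonormal eigenbasis $e_k$, then the zeroth order part of $\Delta_Lh$ evaluated on $(v,v)$ is $2\sum_k\Rm(v,e_k,v,e_k)h_{kk}\ge0$. So Hamilton's tensor maximum principle proves \eqref{e: hessian}.

Since $0\le E_0\le\nabla^2u\le E_\tau$, we have $|E_0|\le|\nabla^2u|\le|E_\tau|$. The Bochner formula and $(\partial_t-\Delta)R=2|\Ric|^2$ give
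\begin{align*}
(\partial_t-\Delta)(u-|\nabla u|^2)&=2|\nabla^2u|^2-\tfrac n2,\\
(\partial_t-\Delta)\big((t+c)^2R\big)&=2|E_c|^2-\tfrac n2.
\end{align*}
So the scalar maximum principle proves \eqref{e: gradient}. Non-compactness is harmless in both steps. All quantities are $O(1+|x|^4)$, so one adds $\eta e^{\Lambda t}(1+|x|^2)^3$ (times $g$ in the tensor case), which is a strict supersolution for large $\Lambda$, and lets $\eta\searrow0$.

We have $\nabla^2u\ge\frac12g$. Taylor's formula along a geodesic of length $d$ from $x$ to $o$ yields
\[
m(t)\ge u-|\nabla u|\,d+\tfrac14d^2\ge u-|\nabla u|^2\ge t^2R\qquad\text{at }(x,t).
\]
Together with \eqref{e: gradient} at $o$, this is \eqref{e: m}. The trace of \eqref{e: hessian} reads $tR\le\partial_tu\le(t+\tau)R$. Hence $u$ is non-decreasing, and $m'\le(t+\tau)t^{-2}m$. By (F1), $R$ and therefore $m$ are bounded uniformly in $\mu$ on some interval $[0,t_0]$. By Gronwall's inequality and \eqref{e: m} they remain so on every finite interval, and the flow exists for all time.
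\end{proof}

Put $Q(t)=m(t)/t^2$, so that $R\le Q$. The following lemma makes the term $\frac12g$ in \eqref{e: hessian} negligible.

\begin{lem}\label{l: large}
If $t\ge\tau$, then $2tQ(t)+1\ge\epsilon^{-1}\sin1$.
\end{lem}

\begin{proof}
The Killing field $Y=x_2\partial_3-x_3\partial_2$ satisfies $|Y|_{g_0}\le\rho\le\epsilon F\le2\epsilon\sqrt{u_0}$. As $g$ decreases and $u$ increases in time, $|Y|\le2\epsilon\sqrt u$ at time $t$. Follow the unit speed $g(t)$-geodesic from $o$ in the direction of $\partial_2$ for length $Q^{-1/2}$. Along it $Y$ is a normal Jacobi field with $Y(0)=0$ and $|Y'(0)|=1$. At the endpoint, Rauch's comparison theorem and \eqref{e: hessian} give
\[
|Y|\ge\frac{\sin1}{\sqrt Q},\qquad u\le t^2Q+\frac1{2Q}\Big(2tQ+\frac12\Big)=\frac{(2tQ+1)^2}{4Q}.
\]
Insert these in $|Y|\le2\epsilon\sqrt u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: existence}]
Fix $\epsilon$ and $t$. Let $\lambda_1$ and $\lambda_2=\dots=\lambda_n$ be the Ricci eigenvalues of $g(t)$ at $o$ in the coordinate directions. We have $R(o,t)>0$ by \eqref{e: m} and $\lambda_1\le R/2$ by $\Rm\ge0$, so $\lambda_2>0$. The ratio $\lambda_1/\lambda_2$ is continuous in $\mu$. Indeed, if $\mu_j\to\mu$, then by Lemma \ref{l: flow} and (F1) the flows subconverge smoothly on compact subsets of $\R^n\times[0,t]$, and by uniqueness every limit is the flow with parameter $\mu$. For $\mu=0$ the flow splits off the $x_1$-axis and the ratio is $0$. For $\mu=1$ the flow is $O(n)$-invariant and the ratio is $1$. So the ratio is $\alpha$ for some $\mu\in(0,1)$.

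Make this choice of $\mu$ for $\epsilon_i=1/i$ and $t_i=i\tau_i$, where $\tau_i=1+i^2$. For the resulting flow set
\[
Q_i=Q(t_i),\qquad g_i=Q_i\,g(t_i),\qquad f_i=\frac{u(\cdot,t_i)-m(t_i)}{t_i}.
\]
Then $t_iQ_i\to\infty$ by Lemma \ref{l: large}. Both $f_i$ and $df_i$ vanish at $o$, and \eqref{e: m} and \eqref{e: hessian} give
\begin{gather*}
R_{g_i}\le1,\qquad R_{g_i}(o)\ge(1+1/i)^{-2},\\
0\le\nabla^2f_i-\Ric_{g_i}\le\Big(\frac1i+\frac1{2t_iQ_i}\Big)g_i.
\end{gather*}
Since $m$ is non-decreasing, $R\le4Q_i$ on $[t_i/2,t_i]$, an interval whose rescaled length tends to infinity. By (F1)--(F3), a subsequence of $(\R^n,g_i,o)$ converges smoothly to a complete $(M,g,p)$ with $\Rm\ge0$, $R(p)=1$ and $\lambda_1=\alpha\lambda_2=\dots=\alpha\lambda_n$ at $p$. By Arzel\`a--Ascoli we may assume that $f_i\to f$ in $C^1_{loc}$, and that the group actions converge to an isometric action which preserves $f$, fixes $p$, and is standard on $T_pM$. Then $df(p)=0$ and $\nabla^2f=\Ric$ weakly, so $f$ is smooth and $(M,g,f,p)$ is a steady gradient soliton.

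By symmetry, the curvature operator at $p$ is diagonal in the basis $e_j\wedge e_k$, $j<k$, with one eigenvalue $K_1$ for $j=1$ and one eigenvalue $K_2$ for $j>1$. From
\[
0<\lambda_1=(n-1)K_1<\lambda_2=K_1+(n-2)K_2
\]
we get $K_1,K_2>0$. So $\Rm>0$ everywhere, by (F2) for the flow of the soliton.

It remains to find the diffeomorphism in Definition \ref{d: symmetry}. The function $f$ is strictly convex with a minimum at $p$, hence proper. Using a radial cutoff, join the field $r\partial_r$ near $p$ to $\nabla f$. This gives a complete invariant vector field whose flow $\psi_s$ increases $f$ on $M\setminus\{p\}$, so that all its flow lines emanate from $p$. The map $v\mapsto\psi_s(\exp_p(e^{-s}v))$ is independent of $s$ for large $s$, and is an equivariant diffeomorphism from $T_pM$ to $M$.
\end{proof}

\section{Asymptotic geometry of the orbits in dimension 3}\label{s: orbits}

In this section $(M,g,f)$ is a $\sy$-symmetric 3d steady gradient soliton with $\Rm>0$. We show that it is non-collapsed unless its orbits are bounded. The letter $C$ denotes positive constants which may depend on the soliton.

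Since $\Ric>0$, a function with vanishing Hessian is constant. It follows that $f$ is invariant, and that its only critical point $p$ is the fixed point of the action. By Hamilton's identity we may normalize
\[
f(p)=0,\qquad R+|\nabla f|^2=1.
\]
By strict convexity, $f$ grows at least linearly and
\begin{equation}\label{e: f and d}
f\le|\nabla f|\,d(p,\cdot)\le d(p,\cdot),\qquad\text{so}\quad|\nabla f|\ge C^{-1}\ \text{ on }\{f\ge1\}.
\end{equation}

In the coordinates of Definition \ref{d: symmetry}, let $\Gamma$ be the $x_1$-axis, $\Sigma=\{x_1=0\}$, $N=\{x_3=0,\,x_2>0\}$ and $\gamma=\Sigma\cap\overline N$. These are totally geodesic, and $\nabla f$ is tangent to each. We parametrize $\Gamma$ and $\gamma$ by arc length from $p$, and write
\[
z=d(\cdot,\Sigma),\qquad\delta=d(\cdot,\Gamma).
\]
Off $\Gamma$ the metric is a warped product $g_N+\varphi^2g_{S^1}$. If $e$ is a unit vector tangent to an orbit and $v$ is a unit vector tangent to $N$, then
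\begin{equation}\label{e: warped}
\begin{gathered}
\sec(v,e)=-\varphi^{-1}\nabla^2\varphi(v,v),\\
-\Delta\log\varphi=\Ric(e,e)=\nabla^2f(e,e)=\langle\nabla f,\nabla\log\varphi\rangle.
\end{gathered}
\end{equation}
So $\varphi$ is concave on $N$, and the operator $\LL=\Delta+\langle\nabla f,\nabla\,\cdot\,\rangle$ on $M$ satisfies
\begin{equation}\label{e: L}
\LL\log\varphi=0,\qquad\LL f=1.
\end{equation}
The function $h(r)=\varphi(\gamma(r))$ has $h(0)=0$, $h'(0)=1$ and $0\le-h''\le h$. Hence $0\le h'\le1$, and $h(r)\ge1$ for $r\ge\pi/2$.

For $s>0$, the level set $S_s=\{f=s\}$ is a sphere of revolution. Its second fundamental form is $\Ric/|\nabla f|>0$, so it has positive Gauss curvature. Therefore $\varphi$ is concave along its meridians, and by symmetry it is largest on $\Sigma$. In particular $\sup_M\varphi=\sup h$.

The first lemma says that a thin soliton must be wide.

\begin{lem}\label{l: width}
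For all $r>0$ we have $\delta(\gamma(r))\ge r/(1+h(r))$.
\end{lem}

\begin{proof}
The function $D(r)=\delta(\gamma(r))$ is Lipschitz. Suppose it is differentiable at $r$, and let $\sigma$ be a unit speed shortest geodesic from $\Gamma$ to $\gamma(r)$. It leaves $\Gamma$ orthogonally and lies in $\overline N$. By the first variation formula, $\langle\sigma',\gamma'\rangle=D'(r)$ at its endpoint.

Let dots denote derivatives along $\sigma$. Initially $\dot f=0$ and $\dot\varphi=1$. At the endpoint $\dot f=|\nabla f|D'$ and $\dot\varphi=h'D'$, because $\nabla f$ and $\nabla\varphi$ are tangent to $\gamma$. Convexity gives $\dot f\ge0$ along $\sigma$, so $D'\ge0$, and then concavity gives $\dot\varphi\ge0$ along $\sigma$. If $K_N$ is the Gauss curvature of $N$, then $\ddot f=\Ric(\sigma',\sigma')=K_N-\ddot\varphi/\varphi$, and so
\[
(\varphi\dot f+\dot\varphi)^{\boldsymbol\cdot}=K_N\varphi+\dot\varphi\dot f\ge0.
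\]
Comparing the two ends of $\sigma$ gives $1\le(h|\nabla f|+h')D'\le(1+h)D'$. Now integrate, using that $h$ is non-decreasing.
\end{proof}

The second lemma says that if the orbits are unbounded, then they grow at least at the rate of the Bryant soliton.

\begin{lem}\label{l: barrier}
If $\varphi$ is unbounded, then $\varphi\ge\frac1{36}\sqrt f$ on $\Sigma\cap\{f\ge4\}$.
\end{lem}

\begin{proof}
It suffices to prove that
\begin{equation}\label{e: barrier}
\varphi^{-1}\le4B\quad\text{on }\ \Omega=\{f\ge4,\ 2z\le\delta\},\qquad\text{where }\ B=9f^{-1/2}+z^2f^{-3/2}.
\end{equation}

First we consider the boundary and infinity. Let $x\in\Omega$. After a rotation, a point of $\Sigma$ nearest to $x$ is $\gamma(r)$. At $x$ we have $2z\le\delta\le d(p,x)\le z+r$. Thus $z\le r$ and $4\le f(x)\le2r$, so $h(r)\ge1$. Extend the shortest geodesic from $\gamma(r)$ to $x$ to twice its length. It starts tangent to $N$ and cannot reach $\Gamma$, so it stays in $N$, where $\varphi$ is positive and concave. Therefore
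\[
\varphi(x)\ge\tfrac12h(r)\ge\tfrac12h\big(\tfrac12f(x)\big).
\]
It follows that $\varphi^{-1}\to0$ at infinity in $\Omega$, and that $\varphi^{-1}\le2\le4B$ where $f=4$. If $2z=\delta$ at $x$, then $\delta(\gamma(r))\le3z$, and Lemma \ref{l: width} gives
\[
f(x)\le2r\le4h(r)\,\delta(\gamma(r))\le24\,\varphi(x)z(x).
\]
Since $B\ge6z/f$, we conclude that \eqref{e: barrier} holds on $\partial\Omega$.

Next we show that $B$ is a strict supersolution. For $x\notin\Sigma$, let $\sigma$ be a unit speed shortest geodesic from $\Sigma$ to $x$, and let $I=\int_\sigma\Ric(\sigma',\sigma')\ge0$. As $\Sigma$ is totally geodesic, the second variation formula with parallel normal fields gives a smooth function $\bar z\ge z$ near $x$ such that $\bar z=z$, $\nabla\bar z=\sigma'$ and $\Delta\bar z=-I$ at $x$. As $\nabla f$ is tangent to $\Sigma$, the soliton equation gives $\langle\nabla f,\sigma'\rangle=I$ at $x$. So $\LL\bar z=0$ at $x$, and there
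\[
\LL\bar z^2=2,\qquad\langle\nabla f,\nabla\bar z^2\rangle\ge0.
\]
At points of $\Sigma$, the function $z^2$ is itself smooth and has these two properties. For $f\ge4$, \eqref{e: L} and $|\nabla f|\le1$ give $\LL f^{-1/2}\le-\frac14f^{-3/2}$ and $\LL f^{-3/2}\le0$. Thus at every point of $\Omega$ the function $B$ is touched from above by a smooth function $\bar B$ with
\[
\LL\bar B\le\big(-\tfrac94+2\big)f^{-3/2}<0.
\]
On the other hand, $\LL\varphi^{-1}=\varphi^{-1}|\nabla\log\varphi|^2\ge0$ by \eqref{e: L}. So $\varphi^{-1}-4B$ has no interior maximum in $\Omega$, and \eqref{e: barrier} follows.
\end{proof}

\begin{defn}
We call $(M^3,g)$ \emph{non-collapsed} if, for some $\kappa>0$, every ball $B(x,a)$ on which $|\Rm|\le a^{-2}$ has volume at least $\kappa a^3$.
\end{defn}

The last lemma applies the Gauss--Bonnet theorem to the level sets of $f$. For earlier estimates on the areas of these level sets, see \cite{Chu}.

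\begin{lem}\label{l: noncollapsed}
If $\varphi$ is unbounded, then $(M,g)$ is non-collapsed.
\end{lem}

\begin{proof}
For $s\ge1$, let $\nu$ be the unit normal of $S_s$ and $K$ its Gauss curvature. By the Gauss equation and \eqref{e: f and d}, $\sec(TS_s)\le K\le CR$. Hence
\[
\operatorname{div}\frac{\nabla f}{|\nabla f|^2}=\frac{R-2\,\Ric(\nu,\nu)}{|\nabla f|^2}=\frac{2\sec(TS_s)}{|\nabla f|^2}\le CK.
\]
Integrate this over $\{1\le f\le s\}$. The coarea formula and $\int_{S_s}K=4\pi$ give $\Area(S_s)\le Cs$. Using $\int_{S_s}K=4\pi$ again, we find a point of $S_s$ where $R\ge(Cs)^{-1}$.

Now let $s\ge4$. Let $\ell$ be the length of a meridian of $S_s$ and $H=\max_{S_s}\varphi$, so that $H\ge\sqrt s/36$ by Lemma \ref{l: barrier}. Along a meridian $\varphi$ is concave and vanishes at the ends with slopes $\pm1$. So
\[
2\pi H^2\le\pi\ell H\le\Area(S_s)\le Cs.
\]
Thus $\Area(S_s)\ge C^{-1}s$ and $\operatorname{diam}S_s\le\ell\le C\sqrt s$. By the coarea formula, the set $\{s\le f\le s+\sqrt s\}$ has volume at least $C^{-1}s^{3/2}$. Following $-\nabla f$ and using \eqref{e: f and d}, we see that it lies in $B(x,C\sqrt s)$ for every $x\in S_s$.

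Suppose $x\in S_s$ and $|\Rm|\le a^{-2}$ on $B(x,a)$. There is a point with $R\ge(Cs)^{-1}$ within distance $C\sqrt s$ of $x$, so $a\le C\sqrt s$. The Bishop--Gromov inequality now gives $\operatorname{vol}B(x,a)\ge C^{-1}a^3$. For $x$ in the compact set $\{f\le4\}$ we have $a\le CR(x)^{-1/2}\le C$, and the same conclusion holds.
\end{proof}

\section{The 3d solitons are flying wings}\label{s: wings}

In this section we prove Theorems \ref{t: ray} and \ref{t: angle} and Corollary \ref{c: wing}. We use the following results.
\begin{enumerate}
\item[(F5)] A 3d steady gradient soliton has $\Rm\ge0$ \cite{Chen}. If it is simply connected and $\Rm>0$ fails, then it is $\R^3$ or $\R\times\cigar$ up to scaling \cite{Ham86,cigar}.
\item[(F6)] A non-flat, non-collapsed 3d steady gradient soliton is the Bryant soliton up to scaling \cite[Theorem 1.1]{Br13}.
\item[(F7)] The blow-downs of a complete non-compact manifold with $\sec\ge0$ converge to a metric cone $C(X)$. If the manifold contains no line, then $X$ is a compact connected Alexandrov space of diameter less than $\pi$. Dimension does not increase in limits of non-negatively curved Alexandrov spaces, and a compact connected Alexandrov space of dimension at most one is a point, an interval or a circle. See \cite[Chapter 10]{BBI} and \cite[Appendix G]{KL}.
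\item[(F8)] On a closed convex subset of a complete manifold with $\sec\ge0$, the distance to the boundary is concave \cite[Theorem 1.10]{CG}. In particular, $\delta$ is concave on $\overline N$.
\end{enumerate}

\begin{lem}\label{l: sector}
In the setting of Section \ref{s: orbits}, suppose that $\varphi$ is bounded. Then the asymptotic cone is a sector with angle in $(0,\pi)$, and in any blow-down each half of $\Gamma$ converges to an edge.
\end{lem}

\begin{proof}
The orbits have bounded diameter, so $M$ has the same asymptotic cone $C(X)$ as the non-negatively curved surface $\overline N=M/O(2)$. Since $\Ric>0$, $M$ contains no line. By (F7), $X$ is a point, an interval or a circle, of diameter less than $\pi$.

Divide distances by $a_i\to\infty$. Along a subsequence, the $1$-Lipschitz functions $f/a_i$, $\delta/a_i$ and curves $\Gamma(a_i\,\cdot)$, $\gamma(a_i\,\cdot)$ converge to $f_\infty,\delta_\infty,\Gamma_\infty,\gamma_\infty$. If $c$ is $\gamma$ or a half of $\Gamma$, then $(f\circ c)'=|\nabla f|$ increases to a positive limit, and $f(c(r))/r$ has the same limit. By \eqref{e: f and d}, $d(p,c(r))/r\to1$. So $c$ converges to a unit speed ray from the vertex, along which
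\begin{equation}\label{e: slope}
f_\infty\ \text{ has slope }\ \lim_{r\to\infty}|\nabla f|(c(r)).
\end{equation}

We have $\delta_\infty=0$ on $\Gamma_\infty$, while $\delta_\infty(\gamma_\infty(1))>0$ by Lemma \ref{l: width}. So $X$ is not a point. Let $U$ be the connected flat surface obtained from $C(X)$ by removing the vertex and the edges, if there are any. Short segments in $U$ are unique minimizers, hence limits of minimizing geodesics of $\overline N$. By (F8), $\delta_\infty$ is locally concave on $U$. It is non-negative and not identically zero, so it has no zero in $U$. Thus $\Gamma_\infty$ avoids $U$, and $X$ is an interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: ray} and Corollary \ref{c: wing}]
Neither $\R^3$ nor $\R\times\cigar$ is asymptotic to a ray, so by (F5) we may assume $\Rm>0$ in both statements. If $\varphi$ is bounded, the soliton is a flying wing by Lemma \ref{l: sector}, and its asymptotic cone is not a ray. If $\varphi$ is unbounded, it is the Bryant soliton by Lemma \ref{l: noncollapsed} and (F6). The second case does not occur for the solitons of Theorem \ref{t: existence}, because $\lambda_1\ne\lambda_2$ at the critical point of $f$.
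\end{proof}

\begin{remark}\label{r: small}
For small $\alpha$, (F6) is not needed. As $\alpha\to0$, the 3d solitons of Theorem \ref{t: existence} with $R(p)=1$ subconverge, by (F1) and (F3), to a soliton with $\lambda_1=0$. By (F5) it is covered by $\R\times\cigar$, so in the limit $h(r)=2\tanh\frac r2<2$ while $f(\gamma(r))\to\infty$. Hence for all small $\alpha$ the conclusion of Lemma \ref{l: barrier} fails at some point of $\gamma$. So $\varphi$ is bounded, and Lemma \ref{l: sector} applies.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t: angle}]
The formula holds on $\R\times\cigar$, where $\theta=\pi$, and on the Bryant soliton, where $\theta=0$ and $R\to0$. So we may assume that we are in the situation of Lemma \ref{l: sector}, with $R(p)=1$.

Let $\sigma:[0,a_i\ell_i]\to M$ be a unit speed minimizing geodesic and $F_i(t)=f(\sigma(a_it))/a_i$. For $\eta\in C_c^\infty(0,\ell_i)$, the soliton equation and the second variation formula give
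\[
0\le\int F_i''\eta^2\,dt\le\frac2{a_i}\int(\eta')^2\,dt.
\]
Every segment of the convex sector is a unique minimizer, and so a limit of such geodesics. Hence $f_\infty$ is affine on every segment. That is, it is linear, and $|\nabla f_\infty|\le1$.

Along $\gamma$, by \eqref{e: warped},
\[
R=2K_N+2\,\Ric(e,e)\le2(f\circ\gamma)''+2h'/h.
\]
The right side is integrable on $[1,\infty)$, and $R=1-|\nabla f|^2$ is monotone along $\gamma$. So $R(\gamma(r))\to0$, and \eqref{e: slope} gives $|\nabla f_\infty|=1$.

Any path in $\overline N$ from $\Gamma(a_i)$ to $\Gamma(-a_i)$ meets $\gamma$. So if the two halves of $\Gamma$ converged to the same edge, then $\Gamma_\infty(1)$ would lie on $\gamma_\infty$, contrary to Lemma \ref{l: width}. They therefore converge to the two different edges, and by symmetry $f_\infty$ has the same positive slope on both. Thus $\nabla f_\infty$ is the unit bisector of the sector, and this slope is $\cos\frac\theta2$. By \eqref{e: slope},
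\[
\lim_{s\to\infty}R(\Gamma(s))=1-\cos^2\tfrac\theta2=\sin^2\tfrac\theta2.\qedhere
\]
\end{proof}

\end{document}
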